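\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\newcommand{\dir}[1]{\langle #1\rangle}

\title{Power Iteration and a Short Proof of Convergence for Urn Models with Random Replacement Matrices Having Finite Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gangopadhyay and Maulik showed that the proportion, composition and count vectors of an urn obey a law of large numbers in $L^1$, provided the replacement matrices are uniformly integrable and their conditional means approach an irreducible matrix, which may be random and unbalanced. We give a short proof under the same hypotheses. We observe that the partial sums of the proportion vectors perform the power iteration for the limiting matrix, with an error which is small at each individual step. The errors can then be added by the triangle inequality. The proof needs only the Perron--Frobenius theorem and the weak law for martingale differences. It uses no stochastic approximation, differential equation, compactness argument or maximal inequality.

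Separately, we give a short proof of the theorem of the same authors on stochastic approximation with random step sizes and drift, and remove some of its hypotheses.
\end{abstract}

\noindent\textit{MSC.} Primary 60F25; secondary 62L20, 60G42.

\noindent\textit{Keywords.} Urn model, random replacement matrix, irreducibility, uniform integrability, power iteration, stochastic approximation, random step size.

\section{Introduction}\label{sec: intro}

The purpose of this article is to give a simple proof of the convergence theorem for urn models of \citet[Theorem~4.9]{GM}, which is Theorem~\ref{thm: urn} below. They derive it from a general result on stochastic approximation, their Theorem~2.9. Our proof does not need that result. Since it is of independent interest, we prove it too. We first describe the earlier work on each topic and what is done differently here.

\subsection{Stochastic approximation}
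Recursions of the form $X_{n+1}=X_n+a_n(h(X_n)+\beta_n)$ go back to \citet{RobbinsMonro}. In the ODE method of \citet{KushnerClark}, the iterates are interpolated, and limits of the shifted interpolations are shown to solve $\dot x=h(x)$. \citet{GM} allowed the step sizes $a_n$ and the drift $h$ to be random, with errors negligible only in probability. They worked with weak convergence in path space, through tightness and the Skorohod representation. For this they assumed that the drift and the limit depend continuously on a random parameter in a Polish space.

We pass at the outset to a subsequence along which the errors are almost surely negligible. The deterministic argument of \citeauthor{KushnerClark} then applies at each sample point, and the assumptions on the parameter can be dropped.

\subsection{Urn model}
An urn contains $K$ colors, in amounts given after $n$ trials by the vector $C_n$, with total $S_n$. In trial $n$, a color is drawn according to the proportions $C_{n-1}/S_{n-1}$, and the corresponding row of a nonnegative random matrix $R_n$ is added to the urn. If the conditional means of $R_n$ approach an irreducible matrix $H$, the proportions are expected to approach its left Perron--Frobenius eigenvector.

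\citet{AthreyaKarlin} treated i.i.d.\ replacements by an embedding in a branching process. For replacements depending on the past and balanced $H$, \citet{BaiHu} used martingales and matrix products, and \citet{LaruellePages} used stochastic approximation. \citet{Zhang16} extended the latter method to unbalanced $H$. These three articles need at least second moments. \citet{GM} need only uniform integrability, and allow $H$ to be random. Their proof combines the general result above with an analysis of a Lotka--Volterra equation, the continuity of the eigenvector in $H$, and estimates for martingale sums with the random weights $1/S_n$ between level crossing times. Almost sure versions under stronger hypotheses followed in \citet{GM2}. \citet{Zhang22} obtained strong and weak laws under low moment assumptions, including reducible cases, again through stochastic approximation and an ODE.

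We study neither $C_n/S_n$ nor $C_n/n$ directly, but the partial sums
\[
A_n=\sum_{k=0}^{n-1}\frac{C_k}{S_k}.
\]
The total mass of $A_n$ is exactly $n$, whether or not the urn is balanced. The weak law for martingale differences gives $C_k=A_kH+o(k)$. Hence the increment $C_k/S_k$ of $A_k$ is close to $\gamma_kA_kH$, where the normalizing factor $\gamma_k$ is of order $1/k$. Thus
\[
A_{k+1}=A_ke^{\gamma_kH}+o(1).
\]
Iteration from $m\approx n/L$ to $n$ gives $A_n=A_me^{sH}+o(n)$, with $s$ at least of order $\log L$. For large $s$, the matrix $e^{sH}$ turns every nonzero nonnegative vector nearly into the direction of the Perron--Frobenius eigenvector. Sections~\ref{sec: urn} and~\ref{sec: main} make these steps precise.

Several ingredients are known. The approximation of $C_n$ by the count vector times $H$ is standard; see, for example, \citet{Zhang22}. Normalized matrix exponentials are used to solve the limiting ODE in \citet{Zhang16} and \citet{GM}, and also in \citet{BenaimCloez}, who study the occupation measure of a related reinforced process. Perturbed power iteration is familiar in numerical linear algebra; see \citet{HardtPrice}. It is also classical to expand $C_n$ itself in products of the matrices $I+H/S_k$. The noise terms in that expansion are of order one and have to cancel, and \citet[Remark~4.1]{Janson} points out that the randomness of the products obstructs this approach for unbalanced urns. Our contribution is to expand $A_n$ instead. No cancellation is then needed, so it does not matter that the products are random, or that $H$ may depend on the entire future.

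\medskip
Section~\ref{sec: sa} treats stochastic approximation and is not used afterwards. In Section~\ref{sec: urn}, we state the assumptions on the urn, write it as a power iteration and prove two standard lemmas. In Section~\ref{sec: main}, we bound the errors and prove the main theorem.

Vectors are rows, $|x|$ is the $\ell^1$ norm and $\dir{x}:=x/|x|$ for $x\neq0$. For a matrix $M$, we write $\rho(M)$ and $\sigma(M)$ for the largest and the smallest of the sums $\sum_j|M_{ij}|$. Thus $\rho(M)$ is the operator norm of $x\mapsto xM$.

\section{Stochastic Approximation along Subsequences}\label{sec: sa}

Let $\mathcal S\subset\RR^K$ be a nonrandom compact set. Let $G$ be a random parameter and, for each of its values, let $h_G:\mathcal S\to\RR^K$ be continuous. Consider random vectors $X_n\in\mathcal S$ and $\beta_n\in\RR^K$, and random numbers $a_n>0$, such that almost surely
\begin{equation}\label{eq: SA}
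X_{n+1}=X_n+a_nh_G(X_n)+a_n\beta_n,\qquad a_n\to0,\qquad \sum_na_n=\infty.
\end{equation}

\subsection{Assumption on delayed sums}
Put $t_n:=\sum_{i<n}a_i$, $B_n:=\sum_{i<n}a_i\beta_i$ and
\[
\Delta_n(T):=\max\{|B_m-B_n|: m\ge1,\ |t_m-t_n|\le T\},\qquad n\ge1.
\]

\begin{assum}\label{as: delayed}
For each $T>0$, $\Delta_n(T)\to0$ in probability.
\end{assum}

This is Assumption~2.1 of \citet{GM}: the indices $m>n$ give their forward sums and the indices $m<n$ their backward sums.

\subsection{Convergence}
As in \citet{GM}, solutions of the ODE are defined on the whole real line.

\begin{thm}\label{thm: SA}
Suppose that \eqref{eq: SA} and Assumption~\ref{as: delayed} hold and that, almost surely, $\dot x=h_G(x)$ has exactly one solution $Z_G:\RR\to\mathcal S$. Then $X_n\to Z_G(0)$ in probability and in $L^1$.
\end{thm}

\begin{proof}
By diagonal selection, every subsequence of the integers contains a subsequence $\mathcal N$ along which, almost surely, $\Delta_n(T)\to0$ for all integers $T\ge1$. We show that $X_n\to Z_G(0)$ almost surely along $\mathcal N$. This proves that $Z_G(0)$ is almost surely equal to a random variable and that $X_n$ converges to it in probability. As $\mathcal S$ is bounded, convergence in $L^1$ follows.

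Fix a sample point outside the exceptional null sets. Write $h=h_G$ and $c=\max_{\mathcal S}|h|$. Let $x(t):=X_m$ for $t_m\le t<t_{m+1}$, let $x(t):=X_0$ for $t<0$, and define
\begin{equation}\label{eq: y}
y_n(t):=X_n+\int_0^th(x(t_n+s))\,ds,\qquad t\in\RR.
\end{equation}
For $|t|\le T$ and large $n$, define $m$ by $t_m\le t_n+t<t_{m+1}$. As $n\to\infty$, we have $m\to\infty$ uniformly in such $t$, so eventually $|t_m-t_n|\le T+1$. By \eqref{eq: SA},
\begin{equation}\label{eq: close}
|x(t_n+t)-y_n(t)|=|B_m-B_n-(t_n+t-t_m)h(X_m)|\le\Delta_n(T+1)+ca_m.
\end{equation}
The right side tends to $0$ along $\mathcal N$, uniformly in $|t|\le T$.

The functions $y_n$ are $c$-Lipschitz and $y_n(0)\in\mathcal S$. By the Arzel\`a--Ascoli theorem, every subsequence of $\mathcal N$ has a further subsequence along which $y_n$ converges locally uniformly to some $y$. By \eqref{eq: close}, so does $x(t_n+\cdot)$. Hence $y$ takes values in $\mathcal S$ and, $h$ being uniformly continuous, \eqref{eq: y} gives $y(t)=y(0)+\int_0^th(y(s))\,ds$. So $y=Z_G$. Therefore $X_n=y_n(0)\to Z_G(0)$ along $\mathcal N$.
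\end{proof}

\begin{remark}
Theorem~\ref{thm: SA} contains Theorem~2.9 of \citet{GM}. The latter assumes in addition that $\mathcal S$ is convex, that $G$ lies in a Polish space, that $h_G(x)$ is jointly continuous and that $Z_G(0)$ is continuous in $G$.
\end{remark}

\section{Urn Model as Power Iteration}\label{sec: urn}

We now describe the urn precisely, rewrite its evolution in terms of the partial sums $A_n$, and collect the elementary facts needed later.

\subsection{Assumptions and evolution equation}
Let $\chi_n$ be the $i$-th coordinate vector of $\RR^K$ if color $i$ is drawn in trial $n$, and let $R_n$ be a random $K\times K$ matrix with nonnegative entries. The composition vector, the total content and the count vector are
\[
C_n=C_{n-1}+\chi_nR_n,\qquad S_n=|C_n|,\qquad N_n=\sum_{k=1}^n\chi_k.
\]
The proportion vector is $C_n/S_n=\dir{C_n}$. Let $\FF_n$ be generated by $C_0$ and $(\chi_k,R_k)_{k\le n}$. The following are Assumptions~3.1--3.4 of \citet{GM}.

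\begin{assum}\label{as: basic}
The vector $C_0$ is nonnegative, nonzero and integrable, and each $R_n$ is integrable. Given $\FF_{n-1}$, the variables $\chi_n$ and $R_n$ are independent, and $\Exp(\chi_n\mid\FF_{n-1})=\dir{C_{n-1}}$.
\end{assum}

\begin{assum}\label{as: H}
The possibly random matrix $H$ is almost surely nonnegative and irreducible. That is, for all $i,j$, some positive power of $H$ has a positive $(i,j)$ entry.
\end{assum}

\begin{assum}\label{as: cesaro}
The matrices $H_{k-1}:=\Exp(R_k\mid\FF_{k-1})$ satisfy $\frac1n\sum_{k=1}^n\rho(H_{k-1}-H)\to0$ in probability.
\end{assum}

\begin{assum}\label{as: ui}
The sequence $(\rho(R_n))$ is uniformly integrable.
\end{assum}

An irreducible matrix has no zero row. So $\sigma(H)>0$, and $r:=\rho(H)/\sigma(H)$ is a finite random variable. For $k\ge1$, put
\[
A_k:=\sum_{j=0}^{k-1}\dir{C_j},\qquad \gamma_k:=\frac1{|A_kH|}.
\]
Since $A_k$ is nonnegative and $|A_k|=k$, we have
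\begin{equation}\label{eq: step}
\frac1{k\rho(H)}\le\gamma_k\le\frac1{k\sigma(H)}.
\end{equation}
We define the error terms $\varepsilon_k$ by the evolution equation
\begin{equation}\label{eq: power}
A_{k+1}=A_ke^{\gamma_kH}+\varepsilon_k.
\end{equation}

\subsection{Some useful results}
For nonzero vectors $x$ and $y$, the identity $|x|(\dir x-\dir y)=x-y+(|y|-|x|)\dir y$ gives
\begin{equation}\label{eq: dir}
|\dir x-\dir y|\le\frac{2|x-y|}{|x|}.
\end{equation}

We use the Perron--Frobenius theorem in the following form; see \citet[Chapter~1]{Seneta}. A nonnegative irreducible matrix $H$ has an algebraically simple eigenvalue $\lambda_H>0$, and every other eigenvalue has strictly smaller real part. There are corresponding left and right eigenvectors $\pi_H$ and $\zeta_H^T$ with positive coordinates, normalized by $|\pi_H|=\pi_H\zeta_H^T=1$.

The first lemma is the convergence of the power iteration without errors.

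\begin{lemma}\label{lem: power}
If $H$ is nonnegative and irreducible, then, as $t\to\infty$,
\[
\phi_H(t):=\sup\big\{|\dir{xe^{sH}}-\pi_H| : s\ge t,\ x\text{ nonnegative and nonzero}\big\}\to0.
\]
\end{lemma}

\begin{proof}
We may take $|x|=1$. Write $x=(x\zeta_H^T)\pi_H+w$. Then $w$ lies in a bounded part of the hyperplane $\{w:w\zeta_H^T=0\}$. This hyperplane is invariant under $H-\lambda_HI$, whose eigenvalues on it have negative real parts. Hence
\[
e^{-\lambda_Hs}xe^{sH}-(x\zeta_H^T)\pi_H=we^{s(H-\lambda_HI)}\to0\qquad\text{as }s\to\infty,
\]
uniformly in $x$. Since $x\zeta_H^T$ is at least the smallest coordinate of $\zeta_H$, the lemma follows from \eqref{eq: dir}.
\end{proof}

In particular, $\pi_H=\lim_n\dir{(1,\dots,1)e^{nH}}$ and $\lambda_H=|\pi_HH|$ are measurable in $H$. The supremum may be restricted to rational $s$ and $x$, so $\phi_H(t)$ is measurable in $(H,t)$.

The second lemma is the usual weak law for martingale differences; see \citet[Theorem~2.22]{HallHeyde}.

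\begin{lemma}\label{lem: wlln}
If $(\xi_k)$ is a uniformly integrable sequence of random vectors adapted to $(\FF_k)$, then $\frac1n\sum_{k=1}^n\big(\xi_k-\Exp(\xi_k\mid\FF_{k-1})\big)\to0$ in $L^1$.
\end{lemma}

\begin{proof}
We may assume that $\xi_k$ is real. Split it according as $|\xi_k|\le b$ or $|\xi_k|>b$. After conditional centering, the first parts are orthogonal with second moments at most $b^2$. So the $L^1$ norm in question is at most $b/\sqrt n+2\sup_k\Exp(|\xi_k|;|\xi_k|>b)$. Let $n\to\infty$ and then $b\to\infty$.
\end{proof}

\section{Analysis of Urn Models using Power Iteration}\label{sec: main}

Assumptions~\ref{as: basic}--\ref{as: ui} are in force throughout this section. We show that the errors in \eqref{eq: power} are small on average, and then iterate. The constants which appear depend on $H$. They need no moments, since convergence to $0$ in probability is preserved under multiplication by a fixed finite random variable.

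\subsection{Error terms}

\begin{prop}\label{prop: error}
The following limits hold in probability:
\[
\textup{(i)}\ \ \frac{N_n-A_n}n\to0;\qquad
\textup{(ii)}\ \ \frac{C_n-A_nH}n\to0;\qquad
\textup{(iii)}\ \ \frac1n\sum_{k=1}^n|\varepsilon_k|\to0.
\]
\end{prop}

\begin{proof}
Statement (i) is Lemma~\ref{lem: wlln} with $\xi_k=\chi_k$.

For (ii), write
\[
C_n-A_nH=C_0+\sum_{k=1}^n\big(\chi_kR_k-\dir{C_{k-1}}H_{k-1}\big)+\sum_{k=1}^n\dir{C_{k-1}}(H_{k-1}-H).
\]
Assumption~\ref{as: basic} gives $\Exp(\chi_kR_k\mid\FF_{k-1})=\dir{C_{k-1}}H_{k-1}$, and we have $|\chi_kR_k|\le\rho(R_k)$. So the first sum is $o(n)$ in probability, by Assumption~\ref{as: ui} and Lemma~\ref{lem: wlln}. The second sum is $o(n)$ in probability by Assumption~\ref{as: cesaro}.

For (iii), use $A_{k+1}=A_k+\dir{C_k}$ and $\gamma_kA_kH=\dir{A_kH}$ to get
\[
\varepsilon_k=\big(\dir{C_k}-\dir{A_kH}\big)-A_k\sum_{j\ge2}\frac{(\gamma_kH)^j}{j!}.
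\]
By \eqref{eq: step}, $\rho(\gamma_kH)\le r/k$. So the last term has norm at most $k\sum_{j\ge2}(r/k)^j/j!\le e^r/k$, and the Ces\`aro averages of these norms tend to $0$ almost surely. By \eqref{eq: dir}, the norm $\delta_k$ of the first term satisfies
\[
\delta_k\le\min\left\{2,\ \frac{2|C_k-A_kH|}{k\sigma(H)}\right\}.
\]
By (ii) and bounded convergence, $\Exp\delta_k\to0$. Hence $\frac1n\sum_{k=1}^n\delta_k\to0$ in $L^1$, and (iii) follows.
\end{proof}

\subsection{Main result}

\begin{thm}[{\citealp[Theorem~4.9]{GM}}]\label{thm: urn}
Let Assumptions~\ref{as: basic}--\ref{as: ui} hold. Then, in $L^1$ and hence in probability,
\[
\frac{C_n}{S_n}\to\pi_H,\qquad
\frac{S_n}n\to\lambda_H,\qquad
\frac{C_n}n\to\lambda_H\pi_H,\qquad
\frac{N_n}n\to\pi_H.
\]
\end{thm}

\begin{proof}
We first show that $A_n/n\to\pi_H$ in probability. Fix an integer $L\ge2$. For $n\ge L$, put $m=\lfloor n/L\rfloor$ and $s_k=\gamma_k+\dots+\gamma_{n-1}$ for $m\le k\le n$, so that $s_n=0$. Iterating \eqref{eq: power}, we get
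\begin{equation}\label{eq: iterate}
A_n=A_me^{s_mH}+\sum_{k=m}^{n-1}\varepsilon_ke^{s_{k+1}H}.
\end{equation}
Since $\log L\le\log(n/m)\le\sum_{k=m}^{n-1}1/k\le n/m\le2L$, the bounds \eqref{eq: step} give
\[
\frac{\log L}{\rho(H)}\le s_m\le\frac{2L}{\sigma(H)}.
\]
The upper bound shows that $\rho(e^{s_{k+1}H})\le e^{s_m\rho(H)}\le e^{2rL}$ in \eqref{eq: iterate}. Apply \eqref{eq: dir} to $x=A_n$ and $y=A_me^{s_mH}$, recalling that $|A_n|=n$. Together with the lower bound on $s_m$ and the definition of $\phi_H$, this yields
\begin{equation}\label{eq: key}
\left|\frac{A_n}n-\pi_H\right|\le\phi_H\!\left(\frac{\log L}{\rho(H)}\right)+\frac{2e^{2rL}}n\sum_{k=1}^n|\varepsilon_k|.
\end{equation}
For fixed $L$, the last term tends to $0$ in probability, by Proposition~\ref{prop: error}(iii). So, for every $\eta>0$,
\[
\limsup_{n\to\infty}\Prob\left(\left|\frac{A_n}n-\pi_H\right|>2\eta\right)\le\Prob\left(\phi_H\!\left(\frac{\log L}{\rho(H)}\right)>\eta\right).
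\]
By Lemma~\ref{lem: power}, $\phi_H(\log L/\rho(H))\to0$ almost surely as $L\to\infty$, so the right side tends to $0$. Thus $A_n/n\to\pi_H$ in probability.

Proposition~\ref{prop: error}(i) and (ii) now give $N_n/n\to\pi_H$ and $C_n/n\to\pi_HH=\lambda_H\pi_H$ in probability. Taking norms, $S_n/n\to\lambda_H>0$, and dividing, $C_n/S_n\to\pi_H$, both in probability.

Finally, all four sequences are uniformly integrable. Indeed, $C_n/S_n$ and $N_n/n$ have norm $1$, while
\[
\frac{|C_n|}n=\frac{S_n}n\le S_0+\frac1n\sum_{k=1}^n\rho(R_k),
\]
where $S_0$ is integrable and the averages of a uniformly integrable sequence are uniformly integrable. Hence the four limits hold in $L^1$.
\end{proof}

\begin{remark}
Inequality \eqref{eq: key} holds path by path. Suppose the limit in Proposition~\ref{prop: error}(ii) is almost sure. Then $\delta_k\to0$ almost surely, so (iii) is almost sure too. The limit (i) is always almost sure, by the strong law for bounded martingale differences. The same proof then gives all four limits of Theorem~\ref{thm: urn} almost surely. For almost sure results under explicit moment conditions, see \citet{GM2} and \citet{Zhang22}.
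\end{remark}

\begin{thebibliography}{99}

\bibitem[Athreya and Karlin(1968)]{AthreyaKarlin}
Athreya, K.~B. and Karlin, S. (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \textit{Ann. Math. Statist.} \textbf{39} 1801--1817.

\bibitem[Bai and Hu(2005)]{BaiHu}
Bai, Z.-D. and Hu, F. (2005). Asymptotics in randomized urn models. \textit{Ann. Appl. Probab.} \textbf{15} 914--940.

\bibitem[Bena\"im and Cloez(2015)]{BenaimCloez}
Bena\"im, M. and Cloez, B. (2015). A stochastic approximation approach to quasi-stationary distributions on finite spaces. \textit{Electron. Commun. Probab.} \textbf{20}. arXiv:1405.0448.

\bibitem[Gangopadhyay and Maulik(2017)]{GM}
Gangopadhyay, U. and Maulik, K. (2017). Stochastic approximation with random step sizes and urn models with random replacement matrices having finite mean. arXiv:1709.00467.

\bibitem[Gangopadhyay and Maulik(2019)]{GM2}
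Gangopadhyay, U. and Maulik, K. (2019). Almost sure convergence of randomized urn models with application to elephant random walk. arXiv:1909.10862.

\bibitem[Hall and Heyde(1980)]{HallHeyde}
Hall, P. and Heyde, C.~C. (1980). \textit{Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem[Hardt and Price(2014)]{HardtPrice}
Hardt, M. and Price, E. (2014). The noisy power method: a meta algorithm with applications. \textit{Advances in Neural Information Processing Systems} \textbf{27}.

\bibitem[Janson(2016)]{Janson}
Janson, S. (2016). Mean and variance of balanced P\'olya urns. arXiv:1602.06203.

\bibitem[Kushner and Clark(1978)]{KushnerClark}
Kushner, H.~J. and Clark, D.~S. (1978). \textit{Stochastic Approximation Methods for Constrained and Unconstrained Systems}. Springer, New York.

\bibitem[Laruelle and Pag\`es(2013)]{LaruellePages}
Laruelle, S. and Pag\`es, G. (2013). Randomized urn models revisited using stochastic approximation. \textit{Ann. Appl. Probab.} \textbf{23} 1409--1436.

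\bibitem[Robbins and Monro(1951)]{RobbinsMonro}
Robbins, H. and Monro, S. (1951). A stochastic approximation method. \textit{Ann. Math. Statist.} \textbf{22} 400--407.

\bibitem[Seneta(2006)]{Seneta}
Seneta, E. (2006). \textit{Non-negative Matrices and Markov Chains}. Springer, New York.

\bibitem[Zhang(2016)]{Zhang16}
Zhang, L.-X. (2016). Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. \textit{Ann. Appl. Probab.} \textbf{26} 3630--3658.

\bibitem[Zhang(2022)]{Zhang22}
Zhang, L.-X. (2022). Convergence of randomized urn models with irreducible and reducible replacement policy. arXiv:2204.04810.

\end{thebibliography}

\end{document}
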